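\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\M{{\mathcal M}}
\newcommand\id{\operatorname{id}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[No bounded geometry wandering domains]{A short proof of the
non-existence of bounded geometry wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Merenkov proved that a quasiconformal Denjoy type homeomorphism of the
$n$-torus, $n\ge2$, whose minimal set has measure zero cannot have wandering
domains with bounded geometry. We give a one-page proof that uses only
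absolute continuity on lines, Fubini's theorem, and H\"older's inequality.
A variant of the argument allows minimal sets of positive measure. It shows
that on a closed orientable $n$-manifold that is not simply connected, no
$\mathcal C^1$-diffeomorphism permutes a dense collection of domains with
bounded geometry.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:Intro}

\noindent
By the theorem of A.~Denjoy~\cite{De32}, a $\mathcal C^2$-diffeomorphism of
the circle with irrational rotation number has no wandering intervals. In
higher dimensions a wandering domain has a shape as well as a size, and one
may ask which shapes can occur. A.~Norton and D.~Sullivan~\cite{NS96} excluded
round wandering domains for $\mathcal C^3$-diffeomorphisms of $\T^2$ of Denjoy
type. On $\T^n$ this was done by A.~Navas~\cite{Na18} in the class
$\mathcal C^{n+1}$, and by S.~Merenkov~\cite{Me19} in the class $\mathcal C^1$.
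The present note concerns domains that are only roughly round.

\subsection{Denjoy type automorphisms}
Let $\T^n=\R^n/\Z^n$, $n\ge2$, carry the flat metric. Following
\cite{NS96,Me21}, an orientation preserving homeomorphism $f$ of $\T^n$ is of
\emph{Denjoy type} if it is not conjugate to a translation, but
$$
h\circ f=R\circ h
$$
for a translation $R$ with dense orbits and a continuous map $h$ homotopic to
the identity, where the set $V_h$ of points with more than one $h$-preimage is
non-empty and countable. The \emph{wandering domains} of $f$ are the non-empty
interiors $D_p$ of the fibers $h^{-1}(p)$. The complement $\Lambda$ of their
union is the \emph{minimal set}.

A collection $\{D_i\}_{i\in I}$ has \emph{bounded geometry} if there is a
constant $C\ge1$ such that
\begin{equation}\label{E:BG}
B(p_i,r_i)\subseteq D_i\subseteq B(p_i,Cr_i),\quad i\in I,
\end{equation}
for suitable points $p_i$ and radii $r_i>0$. Our main purpose is to give a
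short proof of the following theorem.

\begin{theorem}[{Merenkov \cite[Theorem~1.3]{Me21}}]\label{T:tori}
Let $f$ be a quasiconformal homeomorphism of $\T^n$, $n\ge2$, of Denjoy type,
and suppose that its minimal set has measure zero. Then the wandering domains
of $f$ do not have bounded geometry.
\end{theorem}

\subsection{Automorphisms of other manifolds}
Throughout, $\M$ is a closed, connected, oriented Riemannian manifold of
dimension $n\ge2$. A \emph{wandering collection} for a homeomorphism $f$ of
$\M$ is a non-empty family $\{D_i\}_{i\in I}$ of pairwise disjoint non-empty
open sets that is permuted by $f$ and has no periodic member. We write
$\Lambda=\M\setminus\bigcup_{i\in I}D_i$. For example, if $f$ is of Denjoy type
and $\Lambda\ne\T^n$, then the wandering domains of $f$ form such a collection,
because $f(D_p)=D_{R(p)}$ and $R$ has no periodic points.

The next result allows $\Lambda$ to have positive measure. The analytic terms
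are defined in Section~\ref{S:Prelim}.

\begin{theorem}\label{T:general}
Suppose that $\M$ is not simply connected, and let $f$ be a quasiconformal
homeomorphism of $\M$ that has a wandering collection with bounded geometry.
Then the iterates of $f$ are not uniformly quasiconformal along $\Lambda$.
\end{theorem}

Some topological hypothesis is needed, as the orbit of a small disk under
$z\mapsto2z$ on the Riemann sphere shows; cf.~\cite[Section~1.2]{Me21}.

In the spirit of F.~Kwakkel and V.~Markovic~\cite{KM10}, we say that $f$
\emph{permutes a dense collection of domains} if it has a wandering collection
whose union is dense, whose members have pairwise disjoint closures, and in
which each member is the interior of its closure.

\begin{corollary}\label{C:main}
Suppose that $\M$ is not simply connected.
\begin{enumerate}
\item[(a)] A quasiconformal homeomorphism of $\M$ that has a wandering
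collection with bounded geometry preserves no bounded measurable conformal
structure on $\Lambda$.
\item[(b)] No $\mathcal C^1$-diffeomorphism of $\M$ permutes a dense collection
of domains with bounded geometry.
\item[(c)] If a $\mathcal C^1$-diffeomorphism of $\T^n$ is of Denjoy type and
$\Lambda\ne\T^n$, then its wandering domains do not have bounded geometry.
\end{enumerate}
\end{corollary}

Uniform quasidisks have bounded geometry, so (a) and (b) contain the surface
results \cite[Theorems~1.7 and~1.8]{Me21}, which were proved with M.~Bonk's
uniformization theorem~\cite{Bo11} under a separation hypothesis. For $n=2$,
part (b) is the main theorem of~\cite{Me24}, whose argument also covers (a)
for dense collections. That argument uses invariant conformal structures,
transboundary modulus, the Nielsen--Thurston classification, and quadratic
differentials. Part (c) contains the case of balls~\cite{Me19} and that of
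squares \cite[Proposition~10.1]{Me21}. For $n\ge3$ the corollary appears to be
new in this generality. We do not treat \cite[Theorem~1.5]{Me21}, a result of
Liouville type that makes no assumption on the shape of the domains.

The proof of Theorem~\ref{T:tori} in~\cite{Me21} rests on the existence,
uniqueness, and invariance of an extremal mass distribution for a version of
O.~Schramm's transboundary extremal length~\cite{Sch95}. It requires maximal
function estimates, weak compactness, and Mazur's lemma. Here no extremal
problem is solved and no modulus is used. We consider the sums
\begin{equation}\label{E:Sk}
S_k=\sum_{i\in I}(\diam D_i)^{n-1}\,\diam f^k(D_i),\quad k\ge1.
\end{equation}
They tend to zero because the domains wander. They are bounded below because
$f^k$ maps each horizontal circle to a curve that goes around the torus.

The lower bound is an instance of the classical length--area method, in the
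transboundary form due to Schramm. Its two ingredients occur in~\cite{Me21}:
a circle is covered by projections of domains in Lemma~4.1 there, and an
inequality is integrated over horizontal circles in Proposition~10.1. What we
add is to apply this estimate to $f^k$ and let $k\to\infty$. The logarithmic
cut-off in Section~\ref{S:General} is classical, and Lemma~\ref{L:UQC} is due
to Kwakkel and Markovic in dimension two.

\section{Quasiconformal maps}\label{S:Prelim}

\noindent
An orientation preserving homeomorphism $f$ of $\M$ is \emph{quasiconformal}
if it is of Sobolev class $W^{1,n}$ in local charts and, for some constant $K$,
\begin{equation}\label{E:QC}
\|Df\|^n\le KJ_f
\end{equation}
almost everywhere. Here $\|\cdot\|$ is the operator norm and $J_f$ is the
Jacobian. Its iterates are \emph{uniformly quasiconformal along} $\Lambda$ if
all $f^k$, $k\ge1$, satisfy~\eqref{E:QC} almost everywhere on $\Lambda$ with
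one constant $K$. We use the following standard facts; see~\cite{Va71} for the
first and the third.

\begin{enumerate}
\item[(F1)] Compositions of quasiconformal maps are quasiconformal.
A continuous $W^{1,n}$ function, and hence a quasiconformal map, is absolutely
continuous on almost every line parallel to a given coordinate axis. Its
derivative along these lines is the weak partial derivative.
\item[(F2)] If $v$ is absolutely continuous on an interval or a circle, and
$E$ is a measurable subset, then $v(E)$ has length at most $\int_E|v'|$. In
particular, $v$ maps null sets to null sets. (This is clear for open $E$, and
the general case follows by outer regularity.)
\item[(F3)] A quasiconformal map $f$ and its inverse are differentiable almost
everywhere and preserve null sets, and $\int_\M(\rho\circ f)J_f=\int_\M\rho$
for every Borel function $\rho\ge0$.
\end{enumerate}
Only (F1) and the null set case of (F2) are needed for Theorem~\ref{T:tori}.

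A \emph{bounded measurable conformal structure} on $\Lambda$ is given by a
measurable family of inner product norms $|\cdot|_p$ on $T_p\M$, $p\in\Lambda$,
such that $|\xi|\le|\xi|_p\le L|\xi|$ for a constant $L$. It is
\emph{preserved} by $f$ if, for almost every $p\in\Lambda$, the map $Df(p)$ is
a similarity with respect to $|\cdot|_p$ and $|\cdot|_{f(p)}$.

\section{Proof of Theorem~\ref{T:tori}}\label{S:Tori}

\begin{lemma}\label{L:Decay}
If a wandering collection $\{D_i\}_{i\in I}$ for a homeomorphism $f$ of $\M$
has bounded geometry, then $\sum_i(\diam D_i)^n<\infty$, and the sums $S_k$
in~\eqref{E:Sk} tend to $0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $d_i=\diam D_i$. By~\eqref{E:BG}, the set $D_i$ contains a ball of radius
$d_i/(2C)$, so its volume is at least a fixed positive multiple of $d_i^n$.
Since the $D_i$ are disjoint, $T=\sum_id_i^n$ is finite. For fixed $i$ the sets
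$f^k(D_i)$ are distinct members of the collection, and so $\diam f^k(D_i)\to0$.

As $f^k$ permutes the collection, $\sum_i(\diam f^k(D_i))^n=T$. For every
finite set $F\subset I$, H\"older's inequality therefore gives
$$
S_k\le\sum_{i\in F}d_i^{n-1}\diam f^k(D_i)
+\Big(\sum_{i\notin F}d_i^n\Big)^{(n-1)/n}\,T^{1/n}.
$$
The last term does not depend on $k$ and, since $n\ge2$, it can be made
arbitrarily small by the choice of $F$. The finite sum tends to $0$ as
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tori}]
Let $\{D_i\}_{i\in I}$ be the wandering domains of $f$. By Lemma~\ref{L:Decay},
it suffices to show that $S_k\ge2^{-n}$ for every $k\ge1$.

Write $\T^n=\T\times\T^{n-1}$ with $\T=\R/\Z$, let $\pi$ be the projection onto
$\T$, and let $L_y=\T\times\{y\}$. The map $f$ is homotopic to the identity,
because $f\simeq h\circ f=R\circ h\simeq\id$. Hence $\pi\circ f^k$ maps each
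circle $L_y$ to $\T$ with degree one, and in particular onto $\T$.

For almost every $y$, this map is absolutely continuous on $L_y$ by (F1), and
$L_y\cap\Lambda$ has length zero by Fubini's theorem. For such $y$ the image of
$L_y\cap\Lambda$ has length zero. Thus $\T$ is covered, up to a null set, by
the sets $\pi(f^k(D_i))$ for which $D_i$ meets $L_y$, and therefore
\begin{equation}\label{E:Line}
1\le\sum_{i\colon D_i\cap L_y\ne\emptyset}2\diam f^k(D_i).
\end{equation}
The set of $y$ for which $L_y$ meets $D_i$ is the projection of $D_i$ to
$\T^{n-1}$. It is open and has measure at most $(2\diam D_i)^{n-1}$.
Integrating~\eqref{E:Line} over $y\in\T^{n-1}$ gives $1\le2^nS_k$.
\end{proof}

\begin{remark}
Bounded geometry was used only to obtain $\sum_i(\diam D_i)^n<\infty$, and the
same is true in the next section. So Theorems~\ref{T:tori} and~\ref{T:general}
hold under this weaker condition. Quasiconformality was used above only through
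the absolute continuity of the iterates on almost every line, so the proof
applies to Lipschitz homeomorphisms as well.
\end{remark}

\section{Proof of Theorem~\ref{T:general}}\label{S:General}

\noindent
We repeat the preceding argument, with $\pi$ replaced by a function whose
gradient is small in $L^n$. Suppose that all $f^k$, $k\ge1$,
satisfy~\eqref{E:QC} almost everywhere on $\Lambda$ with the same $K$. Fix a
member $D$ of the collection.

\subsection{The circles}
A shortest non-contractible closed curve in $\M$ is a simple closed geodesic.
Moving it by a diffeomorphism, we obtain a smooth non-contractible simple
closed curve that meets $D$. Its normal bundle is trivial because $\M$ is
oriented. A thin tubular neighborhood thus gives a smooth embedding
$\Phi\colon\T\times Y\to\M$, where $Y$ is a closed ball in $\R^{n-1}$, such that
every circle $L_y=\Phi(\T\times\{y\})$ is non-contractible and meets $D$.

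Normalize Lebesgue measure $dy$ on $Y$ to have total mass $1$. Since $\Phi$ is
bi-Lipschitz onto its image, there is a constant $C_1$ such that
\begin{align}
\big|\{y\in Y\colon D_i\cap L_y\ne\emptyset\}\big|
&\le C_1(\diam D_i)^{n-1},\quad i\in I,\label{E:Shadow}\\
\int_Y\int_{L_y}\rho\,ds\,dy&\le C_1\|\rho\|_{L^n(\M)}\label{E:Fubini}
\end{align}
for all Borel functions $\rho\ge0$. The second estimate is Fubini's theorem
followed by H\"older's inequality.

\subsection{The function}
We saw in the proof of Lemma~\ref{L:Decay} that $\diam f^k(D)\to0$. From now on
we let $k\to\infty$ along a subsequence for which the sets $f^k(D)$ shrink to a
point $p$. Let $B=B(p,\delta)$, where $\delta$ is less than the injectivity
radius, so that $B$ is contractible.

Given $\epsilon>0$, there is a smooth function $u\colon\M\to\R$ such that
$$
u=1\ \text{near}\ p,\qquad u=0\ \text{outside}\ B,\qquad
\|\nabla u\|_{L^n(\M)}\le\epsilon.
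$$
Indeed, take a smooth function $\phi$ equal to $0$ on $(-\infty,1]$ and to $1$
on $[2,\infty)$, and put $u(x)=\phi\big(N^{-1}\log(\delta/\dist(x,p))\big)$ and
$u(p)=1$. In polar coordinates, $\int_\M|\nabla u|^n=O(N^{1-n})$ as
$N\to\infty$.

\subsection{The estimate}
Let $k$ be so large that $u=1$ on $f^k(D)$, and put $v=u\circ f^k$. This is a
continuous $W^{1,n}$ function. By the chain rule, \eqref{E:QC}, and (F3),
\begin{equation}\label{E:Energy}
\int_\Lambda|\nabla v|^n\le K\int_\M\big(|\nabla u|^n\circ f^k\big)J_{f^k}
\le K\epsilon^n.
\end{equation}
On each $L_y$ the function $v$ takes the value $1$, because $L_y$ meets $D$.
It also takes the value $0$, because the non-contractible curve $f^k(L_y)$
cannot lie in $B$. Hence $v(L_y)\supseteq[0,1]$. The set $v(D_i)$ has length at
most $\|\nabla u\|_\infty\diam f^k(D_i)$. Applying (F1) to $v\circ\Phi$, and
then (F2), we get for almost every $y$
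$$
1\le\int_{L_y\cap\Lambda}|\nabla v|\,ds
+\|\nabla u\|_\infty\sum_{i\colon D_i\cap L_y\ne\emptyset}\diam f^k(D_i).
$$
Integration over $Y$, together with \eqref{E:Shadow}, \eqref{E:Fubini},
and~\eqref{E:Energy}, yields
$$
1\le C_1K^{1/n}\epsilon+C_1\|\nabla u\|_\infty S_k.
$$
The function $u$ does not depend on $k$, and $S_k\to0$ by Lemma~\ref{L:Decay}.
Thus $1\le C_1K^{1/n}\epsilon$ for every $\epsilon>0$, a contradiction.
\qed

\section{Bounded dilatation and proof of Corollary~\ref{C:main}}\label{S:UBD}

\noindent
If a linear isomorphism $A$ between $n$-dimensional inner product spaces
satisfies $\|A\|\,\|A^{-1}\|\le H$, then comparison of singular values gives
$\|A\|^n\le H^{n-1}|\det A|$. So in order to contradict
Theorem~\ref{T:general}, it is enough to bound $\|A\|\,\|A^{-1}\|$ for
$A=Df^k(p)$, uniformly in $k\ge1$ and almost every $p\in\Lambda$.

\begin{lemma}[{cf.~\cite[Lemma~2.3]{KM10}}]\label{L:UQC}
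Let a $\mathcal C^1$-diffeomorphism $f$ of $\M$ permute a dense collection of
domains satisfying~\eqref{E:BG}. If $p\in\Lambda$, $k\ge1$, and $A=Df^k(p)$,
then $\|A\|\,\|A^{-1}\|\le C^2$.
\end{lemma}

\begin{proof}
Every ball $U$ about $p$ meets infinitely many $D_i$. Otherwise, by density,
$U$ would be covered by finitely many of the disjoint closed sets
$\overline{D_i}$. Being connected, it would lie in one of them, and hence in
its interior $D_i$, contrary to $p\in\Lambda$. Since
$\sum_i(\diam D_i)^n<\infty$, some sequence of members $D_j$ therefore shrinks
to $p$.

Let $r_j$ and $r_j'$ be the radii in~\eqref{E:BG} for $D_j$ and for $f^k(D_j)$.
As $f^k$ is $\mathcal C^1$, the image of $B(p_j,r_j)$ under $f^k$ has diameter
$(2\|A\|+o(1))r_j$ as $j\to\infty$. This image lies in $f^k(D_j)$, whose
diameter is at most $2Cr_j'$. Arguing in the same way for $f^{-k}$ at $f^k(p)$,
we obtain
$$
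(\|A\|+o(1))\,r_j\le Cr_j',\qquad(\|A^{-1}\|+o(1))\,r_j'\le Cr_j.
$$
Multiply these inequalities and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(a) If $f$ preserves a bounded measurable conformal structure on $\Lambda$,
then so does every $f^k$, by (F3) and the chain rule. Hence $A=Df^k(p)$
satisfies $\|A\|\,\|A^{-1}\|\le L^2$ for almost every $p\in\Lambda$. This
contradicts Theorem~\ref{T:general}.

(b) Replacing $f$ by $f^2$, we may assume that it preserves orientation, and so
is quasiconformal. Then Lemma~\ref{L:UQC} contradicts Theorem~\ref{T:general}.

(c) By (b), it suffices to check that $f$ permutes a dense collection of
domains. Each $D_p$ is the interior of the closed set $h^{-1}(p)$. It is
therefore the interior of its own closure, and these closures are pairwise
disjoint.

To prove density, let $U$ be an open ball. If $h$ is constant on $U$, then $U$
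lies in a wandering domain. If not, the connected set $h(U)$ is uncountable,
and so contains a point outside $V_h$. The only preimage of this point is in
$U$, so the compact set $h(\T^n\setminus U)$ is not all of $\T^n$. Choose $p$
with $D_p\ne\emptyset$. As the orbit of $p$ under $R$ is dense, some $R^k(p)$
lies outside $h(\T^n\setminus U)$, and then $D_{R^k(p)}\subseteq U$.
\end{proof}

\end{document}
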